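# Exact Spreading Laws for Chainlike Molecules with Asymmetric Surface Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work we derive the spreading laws of a ridge of Lennard–Jones chains whose monomers interact differently with a smooth substrate. For Brownian dynamics we prove that a ridge of $N$ molecules obeys, on the time scale $N^2$, a deterministic equation that contains only the equilibrium equation of state of the film. This holds for every chain length, stiffness, asymmetry and temperature, and local equilibrium is not assumed. The solution has an early and a late $t^{1/2}$ regime, and we obtain both transport coefficients exactly. The late one is independent of the interactions, and their ratio is the compressibility factor $\Pi_0/\rho_0kT$ of the initial film. We also prove that a Nosé–Hoover thermostat gives no asymptotic $t^{1/2}$ regime: the droplet either stays bounded or expands linearly in time.

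## I. INTRODUCTION

A wetting droplet sends out a molecularly thin precursor film that advances roughly as $t^{1/2}$ [1,2]. The thickness profile of the film depends strongly on the molecules and on the surface, while the growth law hardly does. For tiny droplets two such regimes, with different coefficients, have been observed [3].

Haataja, Nieminen and Ala-Nissila [4] simulated ridges of Lennard–Jones (LJ) chains with one end bound more strongly to the surface than the rest. They found an early and a late regime, and estimated ratios of the two transport coefficients ranging from about 4 to 200. They related the ratio to the local order of the film, and concluded that the choice of thermostat is unimportant. They considered it unlikely that one framework could cover all their cases. Later simulations have reached much larger chain droplets [5] and have examined the fronts of lattice gases [6].

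The analytic theories of precursor films start from structureless layers [7], from lattice gases in a mean-field approximation [8], or from a diffusion equation with a coverage-dependent coefficient [9]. For interacting Brownian particles, assuming local equilibrium leads to a diffusion equation governed by the thermodynamic pressure [10]. Varadhan proved this for repulsive point particles in one dimension [11], and Uchiyama extended it to arbitrary initial data [12]. Uchiyama's theorem in higher dimensions [13] rests on an unproved hypothesis, as reviewed in Ref. [14]. A recent gradient-flow approach concerns repulsive interactions [15]. To our knowledge, no published theorem covers three-dimensional chains with singular, attractive forces, a substrate and a free edge.

In the present work we treat this system in the cylindrical geometry of Ref. [4]. We prove the macroscopic spreading equation and extract both regimes from it, with exact coefficients. Following Guo, Papanicolaou and Varadhan [16], we deduce local equilibrium from small entropy production. The difference is that we never average the singular forces. We read the pressure from the probability current, and we identify the local state by means of the empty gaps in the film.

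The paper is organized as follows. Section II defines the model. In Sec. III we derive the spreading equation and its two regimes, discuss the role of the surface interactions, and then turn to the Nosé–Hoover (NH) thermostat. Section IV gives our conclusions and the limits of the results.

## II. MODEL

### A. Interactions

There are $N$ chains, each with $n$ monomers of mass $m$. Spreading takes place along $x$, the $y$ direction has a fixed period $L$, and $z>0$ is the height. We describe molecule $i$ by the $x$ coordinate $x_i$ of its centre of mass and by its remaining $3n-1$ coordinates $\omega_i$. In units of $kT$ the energy is

$$H=\sum_iU(\omega_i)+\sum_{i<j}W_{ij}.\tag{1}$$

The term $U$ contains the bond, bending and intrachain repulsion energies. It also contains a separate substrate potential $-A_\alpha/z^3+B_\alpha/z^9$ for each monomer $\alpha$. Chains that prefer to lie down and chains that prefer to stand (the *ordinary* and *shifted* cases of Ref. [4]) are therefore both included. The term $W_{ij}$ is the sum of the LJ potentials between the monomers of molecules $i$ and $j$.

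We make three modifications, each at an arbitrarily large fixed distance. The LJ tail is smoothly cut off, the bonds have a maximum length, and a repulsive ceiling bounds $z$. We then assume only that $U\ge0$ is smooth on a bounded, connected, open set $\Omega$ and diverges as an inverse power at its boundary. There is a length $a$ such that $W_{ij}=0$ for $|x_i-x_j|\ge a$.

Let $W^+_{ij}$ be the sum of the positive parts of the monomer potentials, and let $n_i$ count the molecules with $|x_j-x_i|<a$. We shall need the superstability bound [17]

$$\sum_{i<j}W_{ij}\ge\frac12\sum_{i<j}W_{ij}^++\sum_in_i-BN.\tag{2}$$

To see it, cut the $x$ axis into cells of length $a$, holding $N_c$ centres each. The first monomers of these $N_c$ molecules lie in a box of fixed size. For large $N_c$, divide the box into at most $N_c/2$ parts of diameter $O(N_c^{-1/3})$. At least $N_c/2$ pairs share a part, so the $r^{-12}$ repulsion is at least $cN_c^5$. The attraction and $\sum_in_i$ are both $O(\sum_cN_c^2)$, which gives Eq. (2). Here and below, $B$, $c$ and $C$ are positive constants, independent of $N$ except in Sec. III E.

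### B. Choice of thermostat and units

Until Sec. III E we use Brownian dynamics, the overdamped form of a Langevin thermostat with friction $\eta$. An isolated chain then has the diffusion coefficient

$$D=kT/(nm\eta).$$

In the derivations we set $D=1$ and scale $\omega$ so that all mobilities are equal to one. The centre of mass of the whole ridge diffuses freely and decouples, so we work in the frame $\sum_ix_i=0$.

We number the molecules from left to right and use as coordinates the $\omega_k$ and the *gaps* $\ell_k=x_{k+1}-x_k$. A gap is *free* if $\ell_k>a$. No forces act across a free gap.

The probability density $f$ of the configuration obeys

$$\partial_tf=-\nabla\cdot(fb),\qquad b=-\nabla\ln(fe^H),\tag{3}$$

where $\nabla$ acts on $(x_i,\omega_i)$ and $b$ is the current velocity. Averages over $f$ are written $\langle\cdot\rangle$. Define the free energy $F=\langle\ln f+H\rangle$ and the entropy production $I=\langle|b|^2\rangle$. We use the H-theorem and the continuity equation of a reversible diffusion [18],

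$$F(t)+\int_0^tI\,dt'\le F(0),\qquad \frac{d}{dt}\langle A\rangle=\langle\nabla A\cdot b\rangle\tag{4}$$

for Lipschitz $A$. At fixed $N$ these hold with all terms finite when $fe^H$ is initially bounded and has bounded support, which we assume.

### C. The initial configuration

The shape of the ridge is described by the increasing step function

$$X^N(s)=x_k/N\quad\text{for }(k-1)/N<s\le k/N .$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(0,1)$. At $t=0$ we require

$$F\le CN,\qquad\langle\|X^N\|\rangle\le C,\qquad\Big\langle\int_0^1|X^N-X_0|\,ds\Big\rangle\to0.\tag{5}$$

Here $X_0\in L^2$ has bounded density, that is, $dX_0\ge c\,ds$. No equilibration is needed. For example, a periodic array of molecules, each smeared over a small neighbourhood, produces the *flat ridge* $X_0=v_0(s-\frac12)$. Its number of molecules per unit area is $\rho_0=1/(v_0L)$.

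### D. Quantities calculated

(i) **The equation of state.** For $P>0$ and $v>0$ define

$$Z_N(P)=\int e^{-H-P\sum\ell_k}\,d\ell\,d\omega,\qquad\mu(P)=-\lim_{N\to\infty}\frac{\ln Z_N}{N},\qquad\phi(v)=\sup_{P>0}[\mu(P)-Pv].\tag{6}$$

These give the chemical potential $\mu$ and the free energy $\phi$ per molecule at length $v$ per molecule. The surface pressure of the film is $\Pi=kTP/L$.

(ii) **The local pressure.** Let $b_k$ be the $x_k$ component of $b$. Translation invariance gives $\sum_kb_k=0$. Set

$$\pi_k=\sum_{i>k}b_i=-\frac{\partial\ln(fe^H)}{\partial\ell_k},\qquad\pi_0=\pi_N=0,$$

and let $P^N(s)$ interpolate linearly between the values $P^N(k/N)=\pi_k$. On the $k$th step of $X^N$ we then have

$$\partial_sP^N=-Nb_k,\qquad\text{so that}\qquad\langle\|\partial_sP^N\|^2\rangle\le NI.\tag{7}$$

(iii) **The width.** We show below that $X^N$ converges to a deterministic profile $X_\tau$, where $\tau=Dt/N^2$. The width is defined from this limiting profile as the increase of its mean square extent,

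$$w^2=N^2\big(\|X_\tau\|^2-\|X_0\|^2\big).\tag{8}$$

(iv) **The precursor film.** For a flat ridge, $N_p=N\,|\{s:X_\tau(s)<-v_0/2\}|$ is the number of molecules beyond the initial left edge. Their mean distance from that edge is $w_p$.

## III. RESULTS

We first derive the spreading equation and then study its early and late behaviour.

### A. The spreading equation

**Properties of the equation of state.** Joining two systems across a free gap gives $Z_{j+k}\ge Z_jZ_ke^{-Pa}/P$. Hence $\ln(Z_je^{-Pa}/P)$ is superadditive and the limit in Eq. (6) exists. The function $\mu$ is increasing, and it is concave by Hölder's inequality. We write $\partial\mu(P)=[\mu'(P+),\mu'(P-)]$.

Let $q=\int e^{-U}d\omega$. Keeping only free gaps gives a lower bound on $Z_N$. Applying Eq. (2) to the molecules adjacent to a gap that is not free gives an upper bound:

$$q^N(e^{-Pa}/P)^{N-1}\le Z_N\le q^N(1/P+ae^{2B})^{N-1}.$$

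Therefore

$$|\mu(P)-\ln(P/q)|\le C_0P.\tag{9}$$

Any $j$ molecules fit into a unit length at finite energy, so $Z_j\ge c_je^{-P}$. Superadditivity then gives $\limsup_{P\to\infty}\mu(P)/P\le(1+a)/j$ for every $j$. Thus $\phi(v)$ is finite for all $v>0$.

Call a pair $(X,P)$ *balanced* if:

- $X\in L^2$ is nondecreasing;
- $P\in H^1$ is positive almost everywhere;
- on the set $\{P>0\}$ we have $dX=v\,ds$, with $v(s)\in\partial\mu(P(s))$.

**Theorem 1.** *Assume Eq. (5). For every $\tau\ge0$, at time $t=N^2\tau/D$,*

$$\Big\langle\int_0^1|X^N-X_\tau|\,ds\Big\rangle\to0\qquad(N\to\infty).$$

*Here $X_\tau$ is the unique solution, starting from $X_0$ and with $\partial_\tau X$ square integrable on bounded time intervals, of*

$$\partial_\tau X=-\partial_sP,\qquad P(0)=P(1)=0,\qquad(X,P)\text{ balanced for a.e. }\tau.\tag{10}$$

In terms of the line density $1/v$, Eq. (10) reads $\partial_t(1/v)=D\,\partial_x^2P$. We solve it first, and prove the convergence in Sec. III B.

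**Comparison.** Two balanced pairs $(X,P)$ and $(Y,Q)$ satisfy $(P-Q)\,d(X-Y)\le0$ as measures. Where both pressures are positive, this is the concavity of $\mu$. On the Lebesgue null set $\{P=0<Q\}$ the measure $dY$ vanishes, which leaves $-Q\,dX\le0$. The set $\{Q=0<P\}$ is treated in the same way.

Let $\Psi\in C^2$ be convex, with $\Psi'$ and $\Psi''$ bounded. The measure $d\Psi'(X-Y)$ is a nonnegative function times $d(X-Y)$. Integration by parts therefore gives

$$-\int_0^{s_1}\Psi'(X-Y)\,\partial_s(P-Q)\,ds\le-\big[\Psi'(X-Y)(P-Q)\big]_{0+}^{s_1-}.\tag{11}$$

For two solutions of the equation $\partial_\tau X=-\partial_sP$, the left side is $\frac d{d\tau}\int_0^{s_1}\Psi(X-Y)\,ds$. Taking $s_1=1$ proves uniqueness for Eq. (10).

**Existence.** Define the convex, lower semicontinuous functional

$$\mathcal F(X)=\sup_{Q\in H_0^1,\;Q\ge0}\int_0^1[\mu(Q)+X\,\partial_sQ]\,ds.\tag{12}$$

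It is finite only for nondecreasing $X$, and then $\int X\,\partial_sQ\,ds=-\int Q\,dX$. In particular, $\mathcal F(X_0)\le\phi(c)<\infty$. If $X$ has constant slope $v$, then $\mathcal F(X)=\phi(v)$, because the logarithm in Eq. (9) is integrable.

We use Brezis's theorem [19]. For a convex, lower semicontinuous $\mathcal F$ on a Hilbert space with $\mathcal F(X_0)<\infty$, there is a unique curve starting from $X_0$ with locally square integrable velocity $\dot X$ and $-\dot X\in\partial\mathcal F(X)$ almost everywhere. Explicitly,

$$(\dot X,Y-X)\ge\mathcal F(X)-\mathcal F(Y)\quad\text{for all }Y.\tag{13}$$

Now $\mathcal F$ is the Legendre transform of $\partial_sQ\mapsto-\int\mu(Q)\,ds$, which is convex and, by Fatou's lemma, lower semicontinuous. Hence $-\dot X=\partial_sP$, where $P$ attains the supremum in Eq. (12). In particular $P>0$ almost everywhere.

Adding a small nonnegative bump to $P$ gives $dX\ge\mu'(P+)\,ds$. Subtracting one supported in $\{P>0\}$ gives $dX\le\mu'(P-)\,ds$ on that set. So $(X,P)$ is balanced, and the curve solves Eq. (10).

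### B. Local equilibrium

**A priori bounds.** Attach to molecule $k$ the nonnegative cost

$$c_k=U(\omega_k)+\tfrac12\sum_{j>k}W^+_{kj}+n_k+\tfrac12\ln_+(1/\ell_k),$$

with $\ell_N=\infty$. Put $Q_k=\frac kN(1-\frac kN)$ and $G=-H+\sum_kc_k-\sum_{k<N}Q_k\ell_k$. Equation (2) gives

$$\int e^G\le C^N\prod_{k<N}(2+1/Q_k)\le C'^N.$$

Summation by parts gives $\sum Q_k\ell_k\le N\|X^N\|$. The Gibbs inequality $\langle G\rangle\le\langle\ln f\rangle+\ln\int e^G$ then yields

$$0\le\frac1N\Big\langle\sum_kc_k\Big\rangle\le\frac FN+\langle\|X^N\|\rangle+C.\tag{14}$$

Let $J_N(\tau)=NI$ and $K_N(\tau)=\int_0^\tau J_N\,d\tau'$. Equations (4) and (7) give $\langle\|X^N\|\rangle\le C+\sqrt{\tau K_N}$. Equations (4) and (14) give $K_N\le C+\langle\|X^N\|\rangle$. Hence $K_N$, $\langle\|X^N\|\rangle$ and $F/N$ are bounded uniformly in $N$ on bounded intervals of $\tau$.

**Lemma.** *Consider a sequence of states with $F\le CN$, $\langle\|X^N\|\rangle\le C$ and $NI\le C$. There are a subsequence and a random balanced pair $(\bar X,\bar P)$, with $\bar P(0)=\bar P(1)=0$, such that $X^N\to\bar X$ in law in $L^1$ and, for all $Y\in L^2$,*

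$$\big\langle(\Psi'(X^N-Y),\partial_sP^N)\big\rangle\to\big\langle(\Psi'(\bar X-Y),\partial_s\bar P)\big\rangle.\tag{15}$$

**Step 1: Limits.** Regard a configuration as a two-sided sequence $\sigma=(\ell_k,\omega_k)_{k\in\mathbb Z}$, padded with infinite gaps, in the compact space $([0,\infty]\times\bar\Omega)^{\mathbb Z}$. Let $\sigma^k$ be its shift by $k$, and let

$$R^N=\frac1N\sum_{k=1}^N\delta_{(k/N,\sigma^k)}.$$

Monotone functions bounded in $L^2$ form a compact set in $L^1$. By Eq. (7), $P^N$ is tight in $C[0,1]$. So along a subsequence $(X^N,P^N,R^N)$ converges in law to a triple $(\bar X,P^\infty,R)$. The last entry has the form $R=ds\,\nu_s(d\sigma)$, with $\nu_s$ invariant under shifts.

Let $\bar P$ be the conditional expectation of $P^\infty$ given $(\bar X,R)$. The convergence $X^N\to\bar X$ is strong in $L^1$, and $\partial_sP^N$ is bounded in mean square. This gives Eq. (15) with $P^\infty$, and hence with $\bar P$. It remains to show that $(\bar X,\bar P)$ is balanced.

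The cost $c_0$ is lower semicontinuous, so Eq. (14) gives $\nu_s(c_0)<\infty$ for almost every $s$, almost surely. Since $dX^N=N^{-1}\sum\ell_k\delta_{k/N}$, Fatou's lemma also gives

$$v(s)\,ds\le d\bar X,\qquad v(s):=\nu_s(\ell_0).$$

Thus $\nu_s$ is carried by *regular* sequences. These have $0<\ell_k<\infty$ and $\omega_k\in\Omega$, no coinciding monomers, and finitely many molecules in each bounded interval.

**Step 2: Integration by parts.** Fix a coordinate $e$, which is either a gap or a component of some $\omega_k$. Let $\psi$ be a smooth function of the coordinates in a finite window. We take its support to be compact and to consist of regular configurations in which the window extends farther than $a$ on both sides of $e$. Then $\psi\,\partial_eH$ is a continuous function of the window.

Let $\lambda\in C_c^\infty(0,1)$. Let $\chi$ be a bounded smooth function, with bounded derivatives, of finitely many averages of the two forms

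$$\frac1N\sum_k\tilde\lambda(k/N)\,\tilde\psi(\sigma^k),\qquad\frac1N\sum_k\tilde\lambda(k/N)\,\ell_k .$$

Here $\tilde\lambda\in C_c^\infty(0,1)$, and $\tilde\psi$ is smooth and compactly supported in a finite window.

Integrate the derivative of $\chi\,\psi(\sigma^k)f$ with respect to the $k$th shift of $e$. Multiply by $\lambda(k/N)/N$ and sum over $k$. The derivative of $\chi$ contributes $O(1/N)$. The derivative of $\ln(fe^H)$ is minus the local pressure if $e$ is a gap. Otherwise its contribution is $O(\sqrt{I/N})$, by the Schwarz inequality. In the limit,

$$\Big\langle\chi\int\lambda\,\nu_s(\partial_e\psi-\psi\,\partial_eH)\,ds\Big\rangle=\epsilon_e\Big\langle\chi\int\lambda\,P^\infty\nu_s(\psi)\,ds\Big\rangle,$$

where $\epsilon_e=1$ for a gap and $\epsilon_e=0$ otherwise.

We may replace $P^\infty$ by $\bar P$. The limiting averages determine $(\bar X,R)$, since $\int\bar X\,ds=0$. Using countable dense families of test functions, we obtain almost surely, for almost every $s$,

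$$\nu_s(\partial_e\psi-\psi\,\partial_eH)=\epsilon_e\,\bar P(s)\,\nu_s(\psi).\tag{16}$$

**Step 3: Free gaps occur.** Fix such an $s$, and write $\nu=\nu_s$ and $P=\bar P(s)$. Choose finitely many coordinates. In Eq. (16), take $\psi$ to be a function of these times a function of the others. This shows that their conditional law $\gamma$, given the others, satisfies

$$\nabla\big(e^{H+P\sum\ell}\gamma\big)=0$$

as a distribution, on the open set of values that keep the sequence regular. Only the finitely many terms that depend on the chosen coordinates enter the exponent. Thus $\gamma\propto e^{-H-P\sum\ell}$ on each connected component of that set. We apply this twice.

First choose the coordinates $\omega_k$. Their conditional law has a density, so monomers of different molecules almost surely have different heights.

Next choose $\ell_0$. Since the heights differ, every value in $(0,\infty)$ keeps the sequence regular. The conditional density is therefore positive on $(0,\infty)$, and it is proportional to $e^{-P\ell_0}$ for $\ell_0>a$. Normalizability forces $P>0$.

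Suppose that, with positive probability, the sequence had no free gap. Then the event that $\ell_0$ is its only free gap would also have positive probability. The shifts of this event are disjoint and equally likely, which is impossible. (This is the finite-energy argument of percolation theory [20].) So free gaps exist almost surely, and by Poincaré recurrence there are infinitely many on each side.

**Step 4: The equation of state.** Suppose that $\ell_0$ and $\ell_j$ are free, and condition on everything except the $j$ molecules between them and their $j-1$ gaps. Coincidences of monomers require equal $y$ and $z$, so they have codimension at least two. The set of regular values is therefore connected. By Step 3 the block has exactly the law $e^{-H-P\sum\ell}/Z_j(P)$.

In this ensemble, for small $\delta$ of either sign, the mean of $e^{-\delta\sum\ell}$ is

$$Z_j(P+\delta)/Z_j(P)=\exp\{-j[\mu(P+\delta)-\mu(P)]+o(j)\}.$$

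By Chebyshev's inequality, the probability that the mean gap of the block lies farther than $\varepsilon$ from $\partial\mu(P)$ is exponentially small in $j$.

Birkhoff's theorem gives an almost sure, shift-invariant limit $\bar v(\sigma)$ of the mean gap. The Borel–Cantelli lemma, applied along the free gaps, gives $\bar v\in\partial\mu(P)$ on $\{\ell_0>a\}$. By Step 3 the same holds almost surely. Averaging, we find $v(s)\in\partial\mu(\bar P(s))$.

**Step 5: No length is hidden in large gaps.** For $M>a$, the measures $N^{-1}\sum(\ell_k-M)_+\delta_{k/N}$ converge to

$$dS_M=d\bar X-\nu_s(\min(\ell_0,M))\,ds.$$

As $M\to\infty$, these decrease to $dS=d\bar X-v\,ds$.

Take $\lambda\ge0$, write $\lambda_k=\lambda(k/N)$, and let $\chi\ge0$ be a smooth, compactly supported function of $N^{-1}\sum\lambda_k\ell_k$. Integrate by parts in $\ell_k$ with the factor $\chi\,(\ell_k-M)_+$. No force acts across such a gap, so

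$$\Big\langle\frac\chi N\sum_k\lambda_k\pi_k(\ell_k-M)_+\Big\rangle=\Big\langle\frac\chi N\sum_k\lambda_k\mathbf 1_{\ell_k>M}\Big\rangle+O(1/N).$$

The average on the right is at most $C/M$. Let $N\to\infty$, replace $P^\infty$ by $\bar P$, and let $M\to\infty$. We get $\langle\chi\int\lambda\bar P\,dS\rangle=0$. Since $\bar P\ge0$, the measure $dS$ vanishes on $\{\bar P>0\}$. Hence $(\bar X,\bar P)$ is balanced, which proves the Lemma. ∎

**Proof of Theorem 1.** Let $(X_\tau,P_\tau)$ solve Eq. (10), and take $\Psi(x)=\sqrt{1+x^2}-1$. Equations (4), (7) and (10) give

$$\frac d{d\tau}\Big\langle\int_0^1\Psi(X^N-X_\tau)\,ds\Big\rangle=A_N(\tau):=-\big\langle(\Psi'(X^N-X_\tau),\partial_sP^N-\partial_sP_\tau)\big\rangle,$$

with $|A_N|\le\sqrt{J_N}+\|\partial_sP_\tau\|$.

Fix $M$. For almost every $\tau$, the Lemma and Eq. (11) show that

$$\limsup_NA_N\mathbf 1_{J_N\le M}\le0.$$

By Fatou's lemma the same holds after integration over a bounded time interval. The remaining times, where $J_N>M$, have measure at most $C/M$. By the Schwarz inequality they contribute at most $C/\sqrt M$.

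Letting $M\to\infty$ and using Eq. (5), we obtain $\langle\int\Psi(X^N-X_\tau)\,ds\rangle\to0$. This implies the stated convergence, since $|x|\le\delta+C_\delta\Psi(x)$ for every $\delta>0$. ∎

### C. The two spreading regimes

By Theorem 1 the width has the scaling form $w=t^{1/2}\Phi(Dt/N^2)$. We now find both ends of the scaling function.

**Theorem 2.** *(a) For every initial shape, as $\tau\to\infty$ the density profile becomes Gaussian and*

$$w^2=2D_\ell t\,[1+O(\tau^{-1/4})],\qquad D_\ell=\frac{kT}{nm\eta}.$$

*(b) Consider a flat ridge for which $p=-\phi'(v_0)$ exists; this excludes at most countably many $v_0$. Let $\Pi_0=kTp/L$. As $\tau\to0$,*

$$w^2=2D_et\,[1+o(1)],\qquad\frac{D_e}{D_\ell}=pv_0=\frac{\Pi_0}{\rho_0kT}.\tag{17}$$

*(c) For the same ridge, the edge is self-similar at early times. As $\tau\downarrow0$,*

$$\tau^{-1/2}\big[X_\tau(\xi\sqrt\tau)+v_0/2\big]\downarrow Y_*(\xi),\qquad\int_0^\infty[v_0\xi-Y_*(\xi)]\,d\xi=p.\tag{18}$$

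*The ratio $N_p/\sqrt{Dt}$ is nonincreasing at all times. As $\tau\to0$ it tends to a constant $\xi_*$ with $0<\xi_*\le\sqrt{2p/v_0}$, and $w_p/\sqrt{Dt}$ has a finite, positive limit.*

**The late regime.** Let $\mathcal F_0$ be the functional (12) with $\mu$ replaced by $\ln(P/q)$. Its flow from a point is $G_\tau=\sqrt{2\tau}\,g(s)$, where $g$ is the quantile function of the standard Gaussian. Indeed, $Q=1/\partial_sG$ attains the supremum and satisfies $\dot G=-\partial_sQ$.

Put $u(s)=C_0(s-\frac12)$. Equation (9) gives

$$\mathcal F(G+u)\le\mathcal F_0(G),\qquad\mathcal F_0(X+u)\le\mathcal F(X).$$

Apply Eq. (13) to $X$ with $Y=G+u$, and its analogue for $\mathcal F_0$ to $G$ with $Y=X+u$. On adding the two inequalities, the free energies cancel:

$$\frac12\frac d{d\tau}\|X-G\|^2\le(\dot X+\dot G,u).$$

Hence $\|X_\tau-G_\tau\|^2\le C(1+\|X_\tau-G_\tau\|+\sqrt\tau)$, and so $\|X_\tau-G_\tau\|=O(\tau^{1/4})$. Since $\|G_\tau\|^2=2\tau$, this proves (a).

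**The early regime.** Let $\Delta=X_\tau-X_0$. Take $Y=(1+\delta)X_0$ in Eq. (13) and integrate over time. By lower semicontinuity of $\mathcal F$,

$$\delta\,(\Delta,X_0)\ge\tau\,[\phi(v_0)-\phi(v_0+\delta v_0)-o(1)].$$

Divide by $\delta\tau$, let $\tau\to0$, and then let $\delta\to0$ from each side. The result is

$$(\Delta,X_0)/\tau\to pv_0.\tag{19}$$

Moreover $\|\Delta\|^2\le\tau\int_0^\tau\|\dot X\|^2d\tau'=o(\tau)$. Inserting both facts in Eq. (8) proves (b).

**The precursor film.** By uniqueness, $X_\tau$ is odd about $s=\frac12$. In Eq. (11) we now take $\Psi$ to vanish for negative arguments and to be positive for positive ones.

First compare $(X,P)$ with the stationary balanced pair $(X_0,p)$ on $(0,\frac12)$. The boundary term at $0$ is nonpositive because $P(0)=0<p$. The term at $\frac12$ vanishes because $X(\frac12-)\le0$. Hence $X_\tau\le X_0$ on $(0,\frac12)$.

Next define

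$$Y^\Lambda_\tau(\xi)=\Lambda\big[X_{\tau/\Lambda^2}(\xi/\Lambda)+v_0/2\big].$$

This solves Eq. (10) on $(0,\Lambda)$ with initial value $v_0\xi$. For $\Lambda'>\Lambda$, compare $Y^{\Lambda'}$ with $Y^\Lambda$ on $(0,\Lambda/2)$. Both pressures vanish at $0$. At $\Lambda/2$ there are two cases.

- If $Y^\Lambda$ is continuous there, it equals $v_0\Lambda/2$. This is at least $Y^{\Lambda'}$ by the first comparison, so the boundary term vanishes.
- If $Y^\Lambda$ jumps there, its pressure vanishes, so the boundary term is nonpositive.

Thus $Y^{\Lambda'}\le Y^\Lambda$ on $(0,\Lambda/2)$. Evaluating at unit time, with $\Lambda=\tau^{-1/2}$, gives the monotone limit in Eq. (18). It also shows that $N_p/\sqrt{Dt}=|\{Y_1^\Lambda<0\}|$ increases, as $\tau\downarrow0$, to $\xi_*=|\{Y_*<0\}|$.

In these variables Eq. (19) becomes

$$\int_0^{\Lambda/2}[v_0\xi-Y_1^\Lambda(\xi)]\,(1-2\xi/\Lambda)\,d\xi\to p.$$

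Monotone convergence gives the sum rule in Eq. (18), and the sum rule gives $v_0\xi_*^2/2\le p$. By (a), $N_p>0$ at large $\tau$, so monotonicity gives $\xi_*>0$. Finally,

$$w_p/\sqrt{Dt}\to\xi_*^{-1}\int_0^{\xi_*}|Y_*|\,d\xi,$$

which is positive and at most $p/\xi_*$. This proves (c). ∎

### D. Asymmetry and local order

Chain length, stiffness and the asymmetry of the surface potentials enter Eq. (10) only through $\mu$, apart from the time unit $1/D$. We note two consequences.

First, convexity of $\phi$ gives

$$D_e/D_\ell\ge\phi(v_0)-\phi(2v_0).$$

The ratio is at least the free energy per molecule, in units of $kT$, that is released when the ridge thins to half its coverage. It is therefore large whenever thinning binds many more chain ends strongly to the surface.

Second, Eq. (10) gives, for almost every time,

$$\frac{dw^2}{dt}=2D\int_0^1Pv\,ds.\tag{20}$$

The integrand has a structural meaning. In a local state $\nu$, Step 3 shows that the excess $\ell_0-a$ of a free gap is exponentially distributed with mean $1/P$. Let $\bar\jmath=1/\nu(\ell_0>a)$ be the mean number of molecules between consecutive free gaps. Let $\vartheta=\nu((\ell_0-a)_+)/v$ be the bare fraction of the axis. Then

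$$Pv=\frac1{\bar\jmath\,\vartheta}.\tag{21}$$

At a given bare fraction, the spreading rate is inversely proportional to the cluster size. A film that holds together in long compact pieces thus spreads slowly once bare surface has opened. This gives a precise form to the link between cohesion and slow spreading proposed in Ref. [4]. By Theorem 2(a), however, the slowing is temporary, and the final coefficient contains no activation energy.

### E. The influence of the Nosé–Hoover thermostat

Most of the simulations in Ref. [4] used Newton's equations with a global friction $\eta(t)$ obeying

$$\dot\eta=(2K-N_f)/(N_f\tau_0^2).$$

Here $K$ is the kinetic energy in units of $kT$, $N_f$ is the number of degrees of freedom, and $\tau_0$ is a relaxation time. We keep the energy (1) and fix $N\ge2$. Let $\mathcal R(t)=\max_ix_i-\min_ix_i$, and let $\ell_{\max}$ be the largest initial gap.

**Theorem 3.** *For every initial condition of finite energy, one of the following holds. Either $\mathcal R(t)\le(N-1)\max(a,\ell_{\max})$ for all $t\ge0$, or $ct\le\mathcal R(t)\le Ct$ for all large $t$.*

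**Proof.** Put $S=\exp\int_0^t\eta\,dt'$. The quantity

$$K+H+N_f(\tau_0^2\eta^2/2+\ln S)$$

is conserved, and $H$ is bounded below. Hence there is a constant $S_*$ with $y:=\ln(S_*/S)\ge\tau_0^2\eta^2/2$.

Since $\dot y=-\eta$, both $\sqrt y$ and $|\eta|$ grow at most linearly in time. In particular the motion exists for all times. Integrating the thermostat equation gives $\int_0^tK\,dt'\le C(1+t)$. The Schwarz inequality then gives $\mathcal R\le C(1+t)$.

Introduce the time $\theta=\int_0^tdt'/S\ge t/S_*$. In this time the friction disappears, and $nm\,d^2x_i/d\theta^2$ equals $S^2$ times the intermolecular force on molecule $i$ along $x$. Define

$$\Gamma=\max_A\frac{\sum_{i\in A}(x_i-\bar x)}{|A|\,(N-|A|)},$$

where $\bar x$ is the mean position and $A$ runs over nonempty proper sets of molecules.

Let $T_k$ be the sum of the $k$ largest values of $x_i-\bar x$, with $T_0=T_N=0$. Then $T_j\le\Gamma j(N-j)$ for all $j$. A maximizing set consists of the $k$ rightmost molecules, for some $k$ at which equality holds. The gap separating it from the other molecules is

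$$2T_k-T_{k-1}-T_{k+1}\ge2\Gamma.$$

The cases $j=1$ and $j=N-1$ bound the extent, so that $2\Gamma\le\mathcal R\le2(N-1)\Gamma$. Also $\Gamma(0)\le\ell_{\max}/2$.

When $\Gamma>a/2$, the maximizing set does not interact with the other molecules. Its sum $\sum_{i\in A}(x_i-\bar x)$ is then locally linear in $\theta$. Thus $\Gamma(\theta)$ has a local supporting line at each such point, and it is convex on every interval where $\Gamma>a/2$.

If $\Gamma$ never exceeds $\frac12\max(a,\ell_{\max})$, the first alternative holds. If it rises above this value, convexity forces it to grow at least linearly in $\theta$ from then on, and hence in $t$. ∎

The argument is modelled on the convex functions used in many-body scattering [21]. Related alternatives are known for Newtonian gravitation [22].

## IV. CONCLUSIONS AND DISCUSSION

In this work we have shown that a single equation governs the spreading of a large ridge of LJ chains under Brownian dynamics, whether the chains lie or stand and whether they are stiff or flexible. The two $t^{1/2}$ regimes follow from the microscopic dynamics without a closure assumption. Their coefficients are $D_e=\Pi_0/(\rho_0nm\eta)$ and $D_\ell=kT/(nm\eta)$, so the ratio can be found from an equilibrium measurement and is independent of the friction.

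Our results also revise two conclusions of Ref. [4]. A constant flux into the film can only be a transient, because $N_p/\sqrt t$ never increases on the time scale $N^2$. The thermostat does matter on a smooth substrate, because a $t^{1/2}$ stage seen with the NH thermostat cannot last.

Several limits should be kept in mind. Theorems 1 and 2 concern overdamped dynamics, the three cutoffs of Sec. II A and a fixed period $L$, with $N\to\infty$ taken first. They do not describe the almost linear initial stage seen in small simulated droplets. The coefficients in Ref. [4] were fitted to that stage and to the one following it, so they cannot be compared numerically with Eq. (17). We have also not computed $\mu$ for particular chains or proved crystalline order. Round droplets, and friction that acts only near the surface [5], would need further arguments.

## References

[1] F. Heslot, N. Fraysse and A. M. Cazabat, Nature **338**, 640 (1989).

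[2] M. N. Popescu, G. Oshanin, S. Dietrich and A.-M. Cazabat, J. Phys.: Condens. Matter **24**, 243102 (2012).

[3] M. P. Valignat *et al.* (1993), as cited and discussed in Ref. [4].

[4] M. Haataja, J. A. Nieminen and T. Ala-Nissila, arXiv:cond-mat/9603038 (1996).

[5] D. R. Heine, G. S. Grest and E. B. Webb III, arXiv:cond-mat/0308165 and arXiv:cond-mat/0404144.

[6] J. M. Marcos *et al.*, arXiv:2204.10761 and arXiv:2411.07923.

[7] P. G. de Gennes and A. M. Cazabat, C. R. Acad. Sci. Paris II **310**, 1601 (1990).

[8] S. F. Burlatsky, G. Oshanin, A. M. Cazabat and M. Moreau, Phys. Rev. Lett. **76**, 86 (1996); M. N. Popescu and S. Dietrich, Phys. Rev. E **69**, 061602 (2004).

[9] T. Ala-Nissila, S. Herminghaus, T. Hjelt and P. Leiderer, Phys. Rev. Lett. **76**, 4003 (1996).

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

[11] S. R. S. Varadhan, Commun. Math. Phys. **135**, 313 (1991).

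[12] K. Uchiyama, Probab. Theory Relat. Fields **99**, 97 (1994).

[13] K. Uchiyama, Ann. Henri Poincaré **1**, 1159 (2000).

[14] F. Flandoli, M. Leocata and C. Ricci, arXiv:2006.01781.

[15] C. McSwiggen and S. Serfaty, arXiv:2610.34136.

[16] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[17] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[18] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[19] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, 1973), Chap. III.

[20] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[21] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[22] C. Marchal and D. G. Saari, J. Differential Equations **20**, 150 (1976).
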